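\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ran}{\R_{\operatorname{an}}}
\newcommand{\Rae}{\R_{\operatorname{an},\exp}}
\newcommand{\sR}{{}^*\R}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
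\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Filling Nested Gaps in O-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single o-minimal structure that fills every nested gap in the Hardy field of $\Rae$, each with an $\eta_1$-ordered set of germs. Apart from a periodic case, any analytic germ filling such a gap in a Hardy field extension is automatically definable in an o-minimal structure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A Hardy field is a field of germs at $+\infty$ of real functions that is stable under differentiation. Aschenbrenner, van den Dries, and van der Hoeven~\cite{fgh} proved that any countable gap in a Hardy field can be filled in a larger Hardy field. The germs $y$ obtained there behave well in algebraic differential expressions, but nothing is asserted about $y(x+1)$, $y\circ y$, or the inverse of $y$. All such operations are under control when $y$ is definable in an o-minimal structure. So one would like to know which gaps can be filled o-minimally.

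Let $H$ be the Hardy field of $\Rae$, the real field with restricted analytic functions and exponentiation. Even for the gap above $H$ this problem, raised by van den Dries and Miller~\cite{DM}, was solved only very recently, by Chernikov, Kaplan, and Padgett~\cite{CKP}. Up to simple transformations the gaps in $H$ are of three kinds (Lemma~\ref{three}). The \emph{immediate} gaps come from pseudo-cauchy sequences. There are countably many \emph{level} gaps, and \cite{CKP} takes care of those. The remaining gaps are \emph{nested}: they are described by infinite expressions
\[
f_0\pm\exp\Big(f_1\pm\exp\big(f_2\pm\exp(\cdots)\big)\Big)\qquad(f_k\in H),
\]
for example with $f_k=a_k\sqrt{\log_k x}$, for arbitrary reals $a_k>0$ and arbitrary signs. They are close relatives of the gaps of type (b) in \cite[Sections~8, 9]{fgh}. We prove:

\begin{mainthm}\label{A}
There is an o-minimal expansion of $\Rae$ whose Hardy field contains, for every nested gap in $H$, an $\eta_1$-ordered set of analytic germs filling that gap.
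\end{mainthm}

\begin{maincor}\label{B}
Every gap in $H$ that is not similar to an immediate gap is filled in an o-minimal expansion of $\Rae$.
\end{maincor}

\noindent
By Theorem~\ref{A} one o-minimal Hardy field contains a copy of every ordered set of cardinality $\le\aleph_1$, already between $\sqrt x$ and $2\sqrt x$. In contrast, the field $\T$ of transseries has no uncountable well-ordered subset. No set-theoretic hypothesis is needed here.

Call a nested gap \emph{aperiodic} if no tail of its expression recurs later, up to composition with an iterated logarithm. For such gaps the tameness provided by \cite{fgh} turns out to imply o-minimality:

\begin{mainthm}\label{C}
Let $y$ be an analytic germ that lies in a Hardy field extension of $H$ and fills an aperiodic nested gap in $H$. Then $y$ is definable in an o-minimal expansion of $\Rae$.
\end{mainthm}

\noindent
Nested expressions were introduced as formal objects by van der Hoeven~\cite{vdH97}, and studied further by Schmeling~\cite{Sch} and by Bagayoko and van der Hoeven~\cite{BvdH}. Analytic germs as in Theorem~\ref{C} exist by \cite[Theorem~A]{AD}. The earlier o-minimality result closest to ours is that of \cite{CKP} on Abel functions. From that paper we borrow the plan of studying a nonstandard regular zero by Hermite interpolation, recovering slowly growing germs from derivatives, and concluding with Lion's theorem~\cite{Lion}. The proof in \cite{CKP} uses the Abel equation to move the arguments of the function. Our germs need not satisfy any functional equation, and we adjoin continuum many of them at once. We compare arbitrary arguments instead by counting valuations, in the manner of Wilkie~\cite{W}.

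Section~\ref{s1} describes nested gaps. In Section~\ref{s2} we show that each further derivative of a sufficiently regular nested germ exposes one more layer of its expression. This leads in Section~\ref{s3} to an inequality of Ax--Schanuel type, Proposition~\ref{trans}, which is the key step. Section~\ref{s4} derives from it a criterion for o-minimality, and Theorem~\ref{C}. In Section~\ref{s5} we meet this criterion by slow glueing, a technique taken from \cite{fgh}.

We do not treat immediate gaps, nor the new gaps that appear in the larger Hardy field. In particular, this paper does not decide whether a Hardy field closed under composition can itself be $\eta_1$, or maximal; cf.~\cite[Section~8]{AD}.

\subsection*{Notations and conventions}
Throughout, $i,j,k,l,m,n\in\N=\{0,1,\dots\}$ and $p,q\in\Z$. Real parameters are allowed in definitions. As in \cite{fgh}, $\Cc$ denotes the ring of continuous germs at $+\infty$, and $\Cc^{<\infty}$ the subring of germs that are $\Cc^n$ for each $n$. We write $f\preceq g$ for $f=O(g)$, $f\prec g$ for $f/g\to0$, and $f\asymp g$ for $f\preceq g\preceq f$. Inequalities between germs are meant to hold at all large arguments. We let $\exp_p$ be the $p$th iterate of $\exp$, and set $\log_n:=\exp_{-n}$ and $\ell_n:=\log_nx$. Also $g^\dagger:=g'/g$. We use freely that $f\preceq g\Leftrightarrow f'\preceq g'$ for nonzero $f,g\not\asymp1$ in a Hardy field, and that $f'\prec g'$ there if $f\preceq 1\prec g$.

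A \emph{gap} in $H$ is a partition $H=A\cup B$ with $A<B$. A germ $y\in\Cc$ \emph{fills} it if $A<y<B$. An ordered set is $\eta_1$ if for any countable subsets $P<Q$ some element lies strictly between $P$ and $Q$.

\section{Nested Gaps}\label{s1}

\subsection*{The field $H$}
We need the following known facts.
\begin{enumerate}
\item[(H1)] Each germ in $H$ is analytic, and is obtained from $x$ by finitely many applications of $\exp$, $\log$, and functions definable in $\Ran$ \cite{DMM94}.
\item[(H2)] Each $h\in H^{>\R}$ has a \emph{level} $p$, that is, $\log_{n+p}h-\ell_n\prec1$ for all large $n$ \cite{MM}. We use the same term for other germs with this property.
\item[(H3)] There is a unique embedding $H\to\T$ over $\R(x)$ respecting $\exp$ and the restricted analytic functions. Its image is truncation closed \cite{DMM97}.
\end{enumerate}
We identify $H$ with this image, so each $h\in H$ has a support $\supp h\subseteq H$ consisting of transmonomials. By uniqueness in (H3) we have $\supp(h\circ\exp)=(\supp h)\circ\exp$. The grid-based transseries are closed under the operations in (H1), see \cite{vdH06}. Hence $\supp h$ lies in a finitely generated group.

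\begin{lemma}\label{depth}
Let $f_k\in H$ and $\epsilon_k=\pm1$, with $f_k\ne0$ for infinitely many $k$. Then there is no sequence $(h_k)$ in $H$ such that
\[ h_k=f_k+\epsilon_k\ex^{h_{k+1}},\qquad 1\prec\ex^{h_{k+1}}\prec\supp f_k\qquad\text{for all $k$.}\]
\end{lemma}
\begin{proof}
Suppose otherwise, and let $\fm_k$ be the dominant monomial of $\ex^{h_{k+1}}$. Then $\log\fm_k$ is the infinite part of $h_{k+1}$, so its support contains $\fm_{k+1}$ and $\supp f_{k+1}$. By the construction of $\T$ (induction on exponential height; see \cite[Appendix~A]{ADH}), any sequence of transmonomials with $\fm_{k+1}\in\supp\log\fm_k$ for all $k$ reaches some $\ell_n$. From there on $\supp\log\fm_k=\{\fm_{k+1}\}$, so $f_{k+1}=0$, a contradiction.
\end{proof}

\subsection*{Nested germs}
Call $y\in\Cc$ {\bf nested} if there are germs $y_0=y,y_1,y_2,\dots$ in $\Cc$ tending to $+\infty$, germs $f_k\in H$, and signs $\epsilon_k$ such that for all $k$,
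\[ y_k\ =\ f_k+\epsilon_ku_k,\qquad u_k:=\ex^{y_{k+1}}, \]
and the following hold:
\begin{enumerate}
\item[(N1)] for all $k$ and $h\in H^\times$, either $u_k\prec h$ or $h\prec u_k$;
\item[(N2)] $u_k\prec\supp f_k$ for all $k$;
\item[(N3)] $f_k\neq0$ for infinitely many $k$.
\end{enumerate}
By (N1) and (N2) these data are determined by $y$. We call $(f_k,\epsilon_k)_k$ the {\bf pattern} of $y$, and the $y_k$ its {\bf tails}. Each $y_k\circ\exp_p$ is again nested. By (N1),
\begin{equation}\label{far}
y_k-h\ \succeq\ u_k\ \succ\ 1\qquad\text{for all $h\in H$.}
\end{equation}
Thus $y_k$ fills a gap $G_k$ in $H$. Such gaps are called {\bf nested}. It also follows from \eqref{far} that \emph{nested germs filling different gaps have difference $\succ1$.}

\emph{In the rest of this subsection $y$ is nested, with the notation above.} Call $k$ {\bf proper} if $f_k\ne0$. Then $y_k\sim f_k$ for proper $k$, and $y_k=u_k$ otherwise. Let $k^+$ be the least proper index $>k$. With $d=k^+-k$ we have
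\begin{equation}\label{logs}
u_{k+i}=\log_iu_k\quad(i<d),\qquad f_{k^+}\sim y_{k^+}=\log_du_k.
\end{equation}
So $u_k$ and $y_k$ have levels, which depend only on the pattern. Let $\lambda_k$ be the level of $y_k$. From $u_k\preceq y_k$ we get $\lambda_{k+1}<\lambda_k$. Hence the $f_k$ with proper $k$ are coinitial in $H^{>\R}$.

\begin{lemma}\label{room}
For each $k$:
\begin{enumerate}
\item[\textup{(i)}] there are $s,t\in H^{>\R}$ with $u_{k+1}\preceq\log t\prec s\prec u_k\prec t$;
\item[\textup{(ii)}] for each $h\in H^\times$, some element of $H$ is strictly between $u_k$ and $h$ with respect to $\prec$;
\item[\textup{(iii)}] there is $t\in H^{>\R}$ with $u_k\prec t\prec\supp f_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use \eqref{logs} and take $s=\exp_d(f_{k^+}/2)$ and $t=\exp_d(2f_{k^+})$. For (ii), \eqref{far} and (i) give $s\in H^{>\R}$ with $\log|h/u_k|\succeq u_{k+1}\succ s$. So one of $h\ex^{\pm s}$ works.

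For (iii), let $V\subseteq H$ be the $\R$-linear span of $f_{k+1}$ and the $\log\fm$ with $\fm\in\supp f_k$. It has finite dimension, so it meets only finitely many $\asymp$-classes. By (ii) there is $a\in H^{>\R}$ such that each element of $V$ is $\prec$ both $a$ and $u_{k+1}$ or $\succ$ both, with $a\succ u_{k+1}$ if $\epsilon_{k+1}=1$ and $a\prec u_{k+1}$ otherwise. Put $t:=\exp(f_{k+1}+\epsilon_{k+1}a)$. Then $t\succ u_k$. Let $\fm\in\supp f_k$ and $b:=\log\fm-f_{k+1}\in V$. Then $b-\epsilon_{k+1}u_{k+1}\to+\infty$. Hence $b-\epsilon_{k+1}a\to+\infty$, that is, $t\prec\fm$.
\end{proof}

\noindent
Let $G_0$ be $A<B$. The map $\theta_k(w):=f_k+\epsilon_k\ex^w$ is strictly monotone and takes $H$ onto a convex subset of $H$. For any $z\in\Cc$ set $z_0:=z$ and $z_{k+1}:=\theta_k^{-1}(z_k)$, as long as this is defined. Fix $s_k,t_k\in H^{>\R}$ with $s_k\prec u_k\prec t_k\prec\supp f_k$, and set
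\[ J_n:=\big\{h\in H:\ \text{for all $k\le n$, $h_k$ is defined and $s_k<\epsilon_k(h_k-f_k)<t_k$}\big\}. \]

\begin{lemma}\label{Jn}
Each $J_n$ is convex and meets both $A$ and $B$, and $\bigcap_nJ_n=\emptyset$. A germ $z\in\Cc$ fills $G_0$ iff it is nested with the same pattern as $y$.
\end{lemma}
\begin{proof}
The $k$th condition in the definition of $J_n$ says that $h$ lies between the images of $\log s_k$ and $\log t_k$ under $\theta_0\circ\cdots\circ\theta_k$. These two germs lie on opposite sides of $y$. The intersection of the $J_n$ is empty by Lemma~\ref{depth}.

If $z$ fills $G_0$, then by induction $z_k$ fills $G_k$, and the conditions on $u_k$ in (N1), (N2) depend only on $G_{k+1}$. Conversely, an element of $H$ between two nested germs with the same pattern would contradict Lemma~\ref{depth}.
\end{proof}

\noindent
In particular, $A$ has countable cofinality and $B$ has countable coinitiality.

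\begin{example}\label{ex}
For any reals $a_k>0$ and signs $\epsilon_k$ there is a nested germ with pattern $(f_k,\epsilon_k)_k$, where $f_k=a_k\sqrt{\ell_k}$. To see this, for $k\le n$ let $I_{k,n}$ be the image of the interval $(f_n/2,2f_n)$ of $H$ under $\theta_k\circ\cdots\circ\theta_{n-1}$. Since $\exp(2f_{n+1})\prec f_n$, the endpoints of $I_{k,n+1}$ lie in $I_{k,n}$, at distance $\succ1$ from the endpoints of the latter. By \cite[Corollary~2.8]{fgh} some $y\in\Cc$ lies between the endpoints of every $I_{0,n}$. Lemma~\ref{depth} gives $\bigcap_nI_{k,n}=\emptyset$. So $y_k-h\succ1$ for all $h\in H$, which yields (N1).
\end{example}

\subsection*{Periodicity}
Let $G$ be a nested gap, with associated gaps $G_k$. Set $\overline{G}_k:=G_k\circ\exp_{-\lambda_k}$, which has level $0$. Then
\[G_k\circ\exp_p=G_l\circ\exp_q\quad\Longleftrightarrow\quad \overline G_k=\overline G_l\ \text{ and }\ p+\lambda_k=q+\lambda_l.\]
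Call $G$ {\bf aperiodic} if the $\overline G_k$ are pairwise distinct, and {\bf periodic} if $\overline G_d=\overline G_0$ for some $d\ge1$. Since $\overline G_k$ determines $\overline G_{k+1}$, either $G$ is aperiodic or some $G_k$ is periodic. The gap in Example~\ref{ex} is aperiodic unless $(a_k,\epsilon_k)_k$ is eventually periodic.

\subsection*{Three kinds of gaps}
Every subset of $\T$ has countable cofinality and coinitiality \cite{AD}, so every gap in $H$ is filled by a germ in $\Cc$. Call a gap {\bf immediate} if it is filled by a germ $y$ such that each $y-h$ with $h\in H$ is $\asymp$ to an element of $H$. The {\bf level gaps} are the gap above $H$, the gap just below $H^{>\R}$, and for each $p$ the gap between the germs of level $p$ and those of level $p+1$. Two gaps are {\bf similar} if one is obtained from the other by finitely many of the maps $\exp$, $\log$, and $y\mapsto\pm y+h$ with $h\in H$.

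\begin{lemma}\label{three}
Each gap in $H$ is similar to an immediate gap, a level gap, or a nested gap.
\end{lemma}
\begin{proof}
Let $y_0$ fill a gap that is not similar to an immediate gap. Given $y_k$, take $f_k\in H$ such that $y_k-f_k$ is not $\asymp$ to any element of $H$. By truncating $f_k$ we arrange $y_k-f_k\prec\supp f_k$. Set $y_{k+1}:=\big|\log|y_k-f_k|\big|$.

For $k\ge1$ the germ $\ex^{y_k}$ is not $\asymp$ to an element of $H$, so $y_k-f_k\succ1$. Thus $y_1$ is nested if $f_k\ne0$ infinitely often. Otherwise there is $k\ge1$ such that no $\log_ny_k$ is $\asymp$ to an element of $H$. Then $y_k$ does not lie between two germs of $H^{>\R}$ of the same level, so it fills a level gap.
\end{proof}

\section{Derivatives of Nested Germs}\label{s2}

\subsection*{Regular germs}
In this subsection $s,t$ range over $H^{>\R}$. Put $\partial_t:=(1/t')\,d/dx$ and
\[ \cB_t:=\{g\in\Cc^{<\infty}:\ \partial_t^jg\preceq1\text{ for all }j\}. \]
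This is a ring, and it contains all $h\preceq1$ in $H$. Call $g\in\Cc^{<\infty}$ {\bf $t$-regular} if $\partial_tg\in\cB_t$.

Suppose $s\preceq t$. Then $\partial_t=a\partial_s$ with $a=s'/t'\in\cB_s$. Hence $\partial_t\cB_s\subseteq a\cB_s$ and $\cB_s\subseteq\cB_t$. So $s$-regular germs are $t$-regular, and
\begin{equation}\label{decay}
\text{$g$ is $s$-regular and $s\prec t$}\quad\Longrightarrow\quad\partial_t^jg\prec1\text{ for all }j\ge1.
\end{equation}
Call $g$ {\bf regular} if it is $t$-regular for all $t\succeq g$. Every germ in a Hardy field extension of $H$ is regular. Regularity is preserved by $g\mapsto g\circ\exp_p$.

\begin{lemma}\label{reg}
Let $z\in\Cc^{<\infty}$ be regular with $z\to+\infty$. Then $\ex^z$ is regular. If $f\in H$ and $\ex^z\prec f$, then $f\pm\ex^z$ is regular.
\end{lemma}
\begin{proof}
Suppose $\ex^z\preceq t$. Then $z$ is $(\log t)$-regular. So for $\delta:=\partial_{\log t}=t\partial_t$ we have $\delta^j\ex^z\preceq\ex^z\preceq t$ for all $j$. Now use $\partial_t^j=t^{-j}\delta(\delta-1)\cdots(\delta-j+1)$. For the second claim, note that $f\pm\ex^z\preceq t$ implies $f\preceq t$ and $\ex^z\preceq t$.
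\end{proof}

\noindent
Call a nested germ {\bf tame} if all its tails are regular. By Lemma~\ref{reg} this holds as soon as $y_k$ is $f_k$-regular for all proper $k$, and then the $u_k$ are regular too. A nested germ in a Hardy field extension of $H$ is tame, because Hardy fields can be extended by logarithms.

The ring $\cB:=\bigcap_t\cB_t$ is closed under every $\partial_t$. The set $\cS:=\{\eta\in\cB:\eta\prec1\}$ is an ideal of $\cB$, and $1+\cS$ is a multiplicative group.

\subsection*{Exposing the layers}
\emph{In this subsection $y$ is a tame nested germ.} Let $\mathfrak M$ be the multiplicative group generated by $H^\times$ and the $u_k$.

\begin{lemma}\label{small}
If $\fm\in\mathfrak M$ and $\fm\prec1$, then $\fm\in\cS$.
\end{lemma}
\begin{proof}
The germ $P:=-\log|\fm|$ tends to $+\infty$. It is a finite sum of an element of $H$ and integer multiples of the $u_k$. By (N1) and Lemma~\ref{room}(i), one summand dominates the others, and there is $t\in H^{>\R}$ with $\log t\prec P\preceq t$. All summands are $t$-regular, so $\partial_tP\in\cB_t$.

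Let $s\in H^{>\R}$. From $(1/t)'\prec s'$ we get $t'/s'\preceq t^2$. So the ring $R:=\bigcup_nt^n\cB_t$ is closed under $\partial_s=(t'/s')\partial_t$ and contains $\partial_sP$. Hence $\partial_s^j\fm\in\fm R$ for all $j$. It remains to note that $t^n\fm\prec1$ for all $n$.
\end{proof}

\noindent
Set $\fd_k:=u_ku_{k+1}\cdots u_{k^+-1}f_{k^+}'\in\mathfrak M$. For $t\in H^{>\R}$ and $d=k^+-k$ we have $t'=t\log t\cdots\log_{d-1}t\cdot(\log_dt)'$. Comparing factors by means of \eqref{logs} gives
\begin{equation}\label{hop}
u_k\prec t\ \Longrightarrow\ \fd_k\prec t',\qquad\quad t\prec u_k\ \Longrightarrow\ t'\prec\fd_k.
\end{equation}
In view of Lemma~\ref{room}(i) this yields $\fd_{k+1}\prec\fd_k$.

\begin{lemma}\label{der}
$u_k'\in\fd_k(1+\cS)$ for all $k$.
\end{lemma}
\begin{proof}
For proper $l$ put $\rho_l:=y_l'/f_l'\in\cB_{f_l}$. Then $u_k'=\fd_k\rho_{k^+}$ for all $k$. So for proper $l$,
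\[\rho_l=1+\epsilon_l(\fd_l/f_l')\rho_{l^+},\]
and $\fd_l/f_l'\in\cS$ by \eqref{hop} and Lemma~\ref{small}. Let $t\in H^{>\R}$. For all large proper $l$ we have $f_l\preceq t$, so $\rho_l\in\cB_t$. By downward induction $\rho_l\in\cB_t$ for all proper $l$. Thus all $\rho_l$ lie in $\cB$, and then the displayed identity puts them in $1+\cS$.
\end{proof}

\begin{prop}\label{layers}
Assume $y\preceq x$, and let $n$ be given. Then there are $h_1,h_2,\ldots\preceq 1$ in $H$ such that the germs
\[ w_0:=u_n,\qquad w_{j+1}:=w_j^\dagger-h_{j+1} \]
are defined and satisfy $w_j\sim a_ju_{n+j}u_{n+j+1}\cdots u_{l_j-1}$, where $l_j>n+j$, $a_j\in H$, and $x^{-2}\preceq a_j\preceq1$.
\end{prop}
\begin{proof}
Suppose $w=au_k\cdots u_{l-1}(1+\eta)$ with $l>k$, $\eta\in\cS$, $a\in H$, and $x^{-2}\preceq a\preceq1$. Put $h:=a^\dagger+f_{k+1}'+\cdots+f_l'\preceq1$. Then
\[ w^\dagger-h\ =\ \sum_{i=k+1}^l\epsilon_iu_i'\ +\ \frac{\eta'}{1+\eta}. \]
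Take $s\in H^{>\R}$ with $s\prec u_{k+1}$. The last term lies in $s'\cB$, and $s'\prec\fd_{k+1}$ by \eqref{hop}. Lemmas~\ref{small} and~\ref{der} now give $w^\dagger-h\in\epsilon_{k+1}\fd_{k+1}(1+\cS)$. For proper $i$ we have $1\prec f_i\preceq x$, so $x^{-2}\preceq f_i'\preceq1$. Hence $w^\dagger-h$ has the same form as $w$, with $k+1$ in place of $k$. The proposition follows by induction.
\end{proof}

\section{A Transcendence Inequality}\label{s3}

\noindent
Call a set $\cY$ of nested germs {\bf separated} if
\[ y_k\circ\exp_p-z_l\circ\exp_q\ \succ\ 1\qquad\text{whenever $y,z\in\cY$ and $(y,k,p)\ne(z,l,q)$.} \]
Let $\sR$ be a nonprincipal ultrapower of $\R$ over $\N$. Germs can be evaluated at its positive infinite elements. Let $v$ be the valuation on $\sR$ whose valuation ring consists of the finite elements. For $S\subseteq\sR$, let $\langle S\rangle$ be the definable closure of $\R\cup S$ in the sense of $\Ran$, and let $\rk S$ be the rank of $S$ with respect to this closure operation. The valuation inequality \cite{W,vdD} says that for $L=\langle L\rangle$ of finite rank,
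\begin{equation}\label{vi}
\dim_\Q v(L^\times)\ \le\ \rk L.
\end{equation}
This section is devoted to the following result.

\begin{prop}\label{trans}
Let $\cY$ be a separated set of tame nested germs, and let $\nu,r\ge1$. Let $(y^1,\tau_1),\dots,(y^\nu,\tau_\nu)$ be distinct pairs with $y^i\in\cY$ and $\tau_i\in\sR$ positive infinite. Then
\[ \rk\big\{\tau_i,\ (y^i)^{(j)}(\tau_i):\ 1\le i\le\nu,\ j<r\big\}\ \ge\ \nu r+1. \]
\end{prop}

\subsection*{Adjoining exponentials and logarithms}
Consider pairs $(L,E)$, where $L=\langle L\rangle$ has finite rank and $E\subseteq L$ is a finite-dimensional $\Q$-linear space with $\exp E\subseteq L$. Put
\[ V(E):=v(\exp E),\qquad \delta(L,E):=\rk L-\dim_\Q V(E). \]
A {\bf step} replaces $(L,E)$ by $\big(\langle L,a,\ex^a\rangle,E+\Q a\big)$, where $a\in L$ or $\ex^a\in L$.

\begin{lemma}\label{step}
A step does not increase $\delta$.
\end{lemma}
\begin{proof}
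The rank goes up by at most $1$. If $\dim V(E)$ does not go up, then $a-b$ is finite for some $b\in E$. Since $\exp$ is definable in $\Ran$ on compact intervals, both $a$ and $\ex^a$ then lie in $L$.
\end{proof}

\noindent
We start with $E=\{0\}$ and the field $L$ generated by the set in Proposition~\ref{trans}. We perform finitely many steps, always writing $(L,E)$ for the current pair. By Lemma~\ref{step} and \eqref{vi} it suffices to reach a pair with
\begin{equation}\label{goal}
\dim_\Q v(L^\times)/V(E)\ \ge\ \nu r+1.
\end{equation}
For positive infinite $\xi$ put $H(\xi):=\{h(\xi):h\in H\}$. If $\xi\in L$, then by (H1) any given element of $H(\xi)$ can be brought into $L$ by steps with $a\in H(\xi)$.

\subsection*{Bringing the arguments together}
For positive infinite $\tau,\tau'$ write $\tau\approx\tau'$ if $\log_m\tau-\log_n\tau'$ is finite for some $m,n$. This is an equivalence relation, and $v\tau=v\tau'$ implies $\tau\approx\tau'$. If a germ $g$ has a level, then $g(\tau)\approx\tau$.

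Choose $m_i\ge1$ such that $\log_{m_i-1}\tau_i-\log_{m_j-1}\tau_j$ is finite whenever $\tau_i\approx\tau_j$, and set $\xi_i:=\log_{m_i}\tau_i$. Then
\begin{equation}\label{close}
\xi_i\approx\xi_j\quad\Longrightarrow\quad|\xi_i-\xi_j|<\xi_i^{-n}\text{ for all }n.
\end{equation}
Next take $\kappa\in\N$ so large that $g^i:=(y^i)_\kappa\circ\exp_{m_i}\preceq x$ for all $i$. The $g^i$ are tame nested germs. As $\cY$ is separated, $g^i=g^j$ implies $(y^i,m_i)=(y^j,m_j)$. So the pairs $(g^i,\xi_i)$ are distinct. By the chain rule and the identities $y_{k+1}=\log\big(\epsilon_k(y_k-f_k)\big)$, finitely many steps arrange that
\[ \xi_i\in L,\qquad (g^i)^{(j)}(\xi_i)\in L\qquad(1\le i\le\nu,\ j<r).\]
Let $V_0$ be the space $V(E)$ at this stage.

Pick a set $\Xi$ of representatives for $\approx$ among the $\xi_i$, and put
\[\Gamma:=\sum_{\xi\in\Xi}v\big(H(\xi)^\times\big).\]
A {\bf branch} is a pair $b=(g,\xi)$ with $\xi\in\Xi$ such that $g=g^i$ and $\xi\approx\xi_i$ for some $i$. Let $\nu_b$ be the number of such $i$, so $\sum_b\nu_b=\nu$. Write $u_{b,k}:=\exp g_{k+1}(\xi)$.

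\begin{lemma}\label{indep}
The $v(u_{b,k})$, for all $b$ and $k$, are $\Q$-linearly independent modulo $\Gamma$.
\end{lemma}
\begin{proof}
Suppose $\sum c_{b,k}v(u_{b,k})\in\Gamma$, a finite sum with $c_{b,k}\in\Z$. Taking logarithms and expanding each $g_{k+1}$ once, we find $h_\xi\in H$ such that
\[ \sum_{b,k}\pm c_{b,k}u_{b,k+1}\ +\ \sum_{\xi\in\Xi}h_\xi(\xi)\quad\text{ is finite.} \]
The infinite terms in this sum have pairwise distinct valuations. Indeed, for terms belonging to different $\xi$ the absolute values lie in different $\approx$-classes. For the same $\xi$, no $v(u_{b,k+1})$ lies in $v(H(\xi)^\times)$, by (N1). Finally, for the same $\xi$ the logarithms of two different $u_{b,k+1}$ differ by an infinite amount, since $\cY$ is separated. Thus there are no infinite terms, and all $c_{b,k}$ are $0$.
\end{proof}

\noindent
As $V_0$ has finite dimension, we can now fix $n$ such that the $v(u_{b,k})$ with $k\ge n$ are linearly independent modulo
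\[ W\ :=\ \Gamma+V_0+\sum_b\sum_{k<n}\Q\,v(u_{b,k}). \]
All further steps will preserve the inclusion $V(E)\subseteq W$.

\subsection*{The contribution of a branch}
Fix a branch $b=(g,\xi)$, set $R:=r\nu_b$, and let $f_k$, $u_k$ refer to $g$. Call a germ $h$ {\bf moderate} if $h\preceq x^m$ for some $m$. Call it {\bf captured} if in addition there is $a\in L$ with $|a-h(\xi)|<\xi^{-m}$ for all $m$. The captured germs form a ring. If $h$ is captured and $1/h$ is moderate, then $1/h$ is captured and $v(h(\xi))\in v(L^\times)$.

\begin{lemma}\label{branch}
After finitely many steps that preserve $V(E)\subseteq W$, the group $v(L^\times)$ contains for each $j<R$ an element of $v(u_{b,n+j})+\sum_{k>n+j}\Z\,v(u_{b,k})+\Gamma$.
\end{lemma}
\begin{proof}
List the $\nu_b$ distinct points $\xi_i$ belonging to $b$, each repeated $r$ times. For $j<R$, the divided difference of $g$ at the first $j+1$ points of this list is a rational function of these points and of the derivatives of $g$ of order $<r$ there. So it lies in $L$. It equals $g^{(j)}(\zeta)/j!$ for some $\zeta$ in the convex hull of the points. Since $g$ is $x$-regular, $g^{(j+1)}\preceq1$. Hence by \eqref{close} the germs $g,g',\dots,g^{(R-1)}$ are captured.

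Suppose $k\le n$ and $g_k^{(j)}$ is captured for all $j<R$. Bring the $f_k^{(j)}(\xi)$ with $j<R$ into $L$. Then $u_k^{(j)}$ is captured for $j<R$, and hence so is $g_{k+1}^{(j)}=(u_k^\dagger)^{(j-1)}$ for $1\le j<R$. If $k<n$, let $a\in L$ witness that $u_k$ is captured, and perform the step that adjoins $\log a$. This captures $g_{k+1}$, and it adds only $va=v(u_{b,k})\in W$ to $V(E)$. By induction we arrive at a stage where $u_n^{(j)}$ is captured for all $j<R$.

Now take $w_j$, $h_j$ as in Proposition~\ref{layers}, applied to $g$, and bring the $h_j^{(i)}(\xi)$ with $i+j<R$ into $L$. All $1/w_j$ are moderate. So by induction on $j$ the germs $w_j^{(i)}$ with $i+j<R$ are captured. Thus $v(w_j(\xi))\in v(L^\times)$ for $j<R$, and these elements have the required form.
\end{proof}

\subsection*{Proof of Proposition~\ref{trans}}
Apply Lemma~\ref{branch} to all branches. By the choice of $n$ this gives $\nu r$ elements of $v(L^\times)$ that are linearly independent modulo $W$, where $W\supseteq V(E)$. For \eqref{goal} it remains to find an element of $v(L^\times)\cap W$ outside $V(E)$.

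Let $\xi\in\Xi$. The $v(\log_m\xi)$ lie in $W$ and are linearly independent, so there is a least $m$ with $v(\log_m\xi)\notin V(E)$. If $m=0$ we are done, as $\xi\in L$. Otherwise $v(\log_{m-1}\xi)=v(\ex^a)$ for some $a\in E$. Then $\log_m\xi-a$ is finite, so $v(\log_m\xi)=va\in v(L^\times)$. \qed

\section{A Criterion for O-minimality}\label{s4}

\noindent
A \emph{regular zero} of a $\Cc^1$-map $F\colon\R^n\to\R^n$ is a zero at which the Jacobian matrix is invertible. We use the following theorem of Lion~\cite{Lion}, which builds on Wilkie's theorem of the complement.

\medskip\noindent
\emph{For each $n$, let $\mathcal F_n$ be a ring of analytic functions $\R^n\to\R$ that contains the affine functions and is closed under partial derivatives and under reciprocals of nowhere vanishing members. Suppose the family $(\mathcal F_n)$ is closed under composition on the right with affine maps, and every $F\in\mathcal F_n^n$ has only finitely many regular zeros. Then the expansion of the real field by all these functions is o-minimal.}

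\begin{theorem}\label{crit}
Let $\cY$ be a separated set of tame nested germs, all of them analytic. Then some o-minimal expansion of $\Rae$ defines all germs in $\cY$.
\end{theorem}
\begin{proof}
Represent each $y\in\cY$ by an analytic function on a neighborhood of an interval $[a_y,+\infty)$. Let $\mathcal A_n$ be the ring generated by the analytic functions $\R^n\to\R$ definable in $\Ran$ and the functions $y^{(j)}(a_y+\mu^2)$, where $y\in\cY$ and $\mu\colon\R^n\to\R$ is affine. Let $\mathcal F_n$ consist of the quotients of members of $\mathcal A_n$ with nowhere vanishing denominator. This family has the required closure properties. After clearing denominators, it suffices to check finiteness for $F\in\mathcal A_n^n$.

Suppose such an $F$ has infinitely many regular zeros. On compact boxes $F$ is definable in $\Ran$, so these zeros form an unbounded set. Hence $F$ has a regular zero $z\in\sR^n$ with an infinite coordinate. Consider the functions $y^{(j)}(a_y+\mu^2)$ that occur in $F$, and take $r\ge1$ exceeding all their orders $j$. Those with finite $\mu(z)$ agree near $z$ with functions definable in $\Ran$. The others yield pairs $\big(y,a_y+\mu(z)^2\big)$. List these without repetition as $(y^1,\tau_1),\dots,(y^\nu,\tau_\nu)$, and set
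\[ L:=\big\langle z,\ (y^i)^{(j)}(\tau_i):\ 1\le i\le\nu,\ j<r\big\rangle. \]
Then $\rk L\ge\nu r+1$. This follows from Proposition~\ref{trans} if $\nu\ge1$, and from $z\notin\R^n$ if $\nu=0$.

Consider the maps $D\colon L\to\sR$ that obey the chain rule for all $\Cc^1$-functions definable in $\Ran$ on open sets. Such a map can be prescribed arbitrarily on a basis of $L$ and is determined by these values; see \cite{FK}. So these maps form an $\sR$-linear space of dimension $\rk L$. Therefore some $D\ne0$ satisfies the $\nu r$ linear conditions
\[ D\big((y^i)^{(j)}(\tau_i)\big)=(y^i)^{(j+1)}(\tau_i)\,D\tau_i\qquad(1\le i\le\nu,\ j<r). \]
Applying $D$ to $F(z)=0$ shows that $Dz$ is in the kernel of the Jacobian matrix of $F$ at $z$. Thus $Dz=0$. By the displayed conditions $D$ then vanishes on all generators of $L$, a contradiction.

By Lion's theorem, $(\mathcal F_n)$ generates an o-minimal structure. It defines the germs in $\cY$. It also defines each restricted analytic function, as one sees by substituting $X_i/\sqrt{1+X_i^2}$ for its variables. Adjoining $\exp$ preserves o-minimality, by \cite{Sp}.
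\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The germ $y$ is nested by Lemma~\ref{Jn}, and it is tame because it lies in a Hardy field extension of $H$. By aperiodicity the germs $y_k\circ\exp_p$ fill pairwise different gaps. Hence $\{y\}$ is separated, and Theorem~\ref{crit} applies.
\end{proof}

\section{Constructing Separated Sets}\label{s5}

\noindent
For $X,Y\subseteq\N$ write $X\subset^*Y$ if $X\setminus Y$ is finite and $Y\setminus X$ is infinite. A {\bf chain} is a set of infinite subsets of $\N$ that is totally ordered by $\subset^*$. Our goal is:

\begin{prop}\label{constr}
Let $G$ be a nested gap that is periodic or aperiodic. Then there are tame analytic germs $z_X$ filling $G$, indexed by the infinite sets $X\subseteq\N$, such that $X\subset^*Y$ implies $z_X<z_Y$, and $\{z_X:X\in\cX\}$ is separated for every chain $\cX$.
\end{prop}

\noindent
Let $G$ be $A<B$, filled by $y$, with the notation of Section~\ref{s1}. The germ $z_X$ will climb very slowly through a cofinal sequence in $A$, at times prescribed by $X$. In the periodic case we have to choose this sequence with care, so that $z_X$ stays away from its own shifted tails.

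\subsection*{A cofinal sequence}
Suppose $G$ is periodic. Let $d\ge1$ be minimal with $\overline G_d=\overline G_0$, and set $p:=\lambda_0-\lambda_d>0$. Then $G_k=G_l\circ\exp_q$ iff $(l-k,q)\in\Z\cdot(d,p)$. The map
\[\Theta(w):=(\theta_0\circ\cdots\circ\theta_{d-1})(w\circ\exp_{-p})\]
is strictly monotone and takes $H$ onto a convex subset of $H$. Since $\Theta(y)$ fills $G$, it preserves or interchanges the two sides of $G$. Its inverse is $\Phi(z)=z_d\circ\exp_p$, and $(\Phi^jz)_k=z_{k+jd}\circ\exp_{jp}$. Let $c\in\{1,2\}$ be minimal such that $\Theta^c$ is increasing.

\begin{lemma}\label{seq}
There is a strictly increasing cofinal sequence $(\phi^m)$ in $A$ such that:
\begin{enumerate}
\item[\textup{(i)}] for each $k$ we have $\phi^{m+1}_k-\phi^m_k\succ1$ for all large $m$;
\item[\textup{(ii)}] if $G$ is periodic, then $\phi^{m+3}=\Theta^c(\phi^m)$ for all $m$.
\end{enumerate}
\end{lemma}
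\begin{proof}
For $h\in H$ we have $y_k-h\succ s_k$ by \eqref{far}. So in the aperiodic case any sufficiently sparse cofinal sequence will do.

Let $G$ be periodic and take $a\in A\cap J_{cd}$. We claim that the $\Theta^{cn}(a)$ are cofinal in $A$. Otherwise some $h\in A$ exceeds them all. By convexity, $\Phi^{cn}(h)$ is then defined for each $n$ and is an element of $A$ above $a$. So it lies in $J_{cd}$. Hence the tails of $h$ contradict Lemma~\ref{depth}.

Since $a+s_0\in A$, some difference $\Theta^{c(n+1)}(a)-\Theta^{cn}(a)$ is positive infinite. We may assume that this happens for $n=0$. Set $\phi^i:=a+\frac i3\big(\Theta^c(a)-a\big)$ for $i=0,1,2$, and continue by (ii). For $m=3n+i$ with $i\le2$, the tails of $\phi^m$ and $\phi^{m+1}$ of index $cdn$ differ by $(\phi^{i+1}-\phi^i)\circ\exp_{-cpn}\succ1$. The tails of smaller index are positive, so they also differ by germs $\succ1$.
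\end{proof}

\subsection*{Passing from $\phi^m$ to $\phi^{m+1}$}
After dropping initial terms we can let $l(m)$ be the largest proper $l$ with $\phi^m\in J_l$. Then $l(m)\to\infty$. Fix a periodic $\Cc^\infty$-function $\beta\colon\R\to[0,1]$ that is $0$ on some open interval and $1$ on another. With $l=l(m)$, define the germ $\zeta^m$ by prescribing its $l$th tail:
\[ \zeta^m_l\ :=\ \phi^m_l+\beta(\log t_l)\cdot(\phi^{m+1}_l-\phi^m_l). \]
For $k\le l$ the tail $\zeta^m_k$ lies weakly between $\phi^m_k$ and $\phi^{m+1}_k$. Moreover, $\zeta^m$ agrees with each of $\phi^m$ and $\phi^{m+1}$ on open intervals arbitrarily far to the right.

We have $\phi^{m+1}_l-\phi^m_l\preceq t_l$ and $\partial_{t_l}^j\beta(\log t_l)\preceq t_l^{-j}$. So $\zeta^m_l$ is $f_l$-regular, and hence regular. By Lemma~\ref{reg} the germ $\zeta^m_k-f_k\preceq t_k$ is regular for each $k<l$. Now \eqref{decay} gives, for proper $k<l(m)$ and $j\ge1$,
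\begin{equation}\label{est}
\partial_{f_k}^j(\zeta^m_k-f_k)\prec1,\qquad\partial_{f_k}^j(\phi^m_k-f_k)\prec1.
\end{equation}

\subsection*{Glueing}
In the aperiodic case only $j=0$ is allowed in what follows when we write $\Phi^j$, with $\Phi^0$ the identity. Call a tuple $(m,m',j,k)$ {\bf apart} if the four germs
\[ \phi^i_k-(\Phi^j\phi^{i'})_k\qquad\big(i\in\{m,m+1\},\ i'\in\{m',m'+2\}\big) \]
are defined, are $\succ1$, and have the same sign. Fix a coinitial sequence $(\psi^i)$ in $B$, and fix representatives of all germs involved. Choose reals $0<b_0<b_1<\cdots$ with $b_{n+1}>\exp_n(b_n)$, so large that the following hold on $[b_n,+\infty)$ whenever all indices involved are $\le n+2$:
\begin{enumerate}
\item[(a)] the $\phi^m_k$ and $\zeta^m_k$ with $k\le l(m)$ are smooth, they satisfy pointwise the identities and inequalities noted above for their germs, and $\phi^m<\phi^{m+1}<\psi^i$;
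\item[(b)] the functions in \eqref{est} have absolute value $\le1$;
\item[(c)] for each tuple that is apart, the four differences above have absolute value $>n$.
\end{enumerate}
We also take $b_{n+1}$ so large that for each $m\le n$ the interval $(b_n,b_{n+1})$ contains an open interval where $\zeta^m=\phi^m$, followed by one where $\zeta^m=\phi^{m+1}$.

Let $X\subseteq\N$ be infinite, and put $m_X(n):=|\{i\in X:i<n\}|$. With $m=m_X(n)$, define $z_X$ on $[b_n,b_{n+1}]$ as follows. If $n\notin X$, then $z_X:=\phi^m$. If $n\in X$, then $z_X$ equals $\phi^m$ up to the first of the two intervals just mentioned, $\zeta^m$ between them, and $\phi^{m+1}$ from the second on.

Then $z_X$ is smooth. It fills $G$, by (a) and $m_X(n)\to\infty$. It is tame, by (b) and $l(m)\to\infty$. If $X\subset^*Y$, then $m_Y(n)-m_X(n)\to+\infty$, so $z_X<z_Y$.

\begin{lemma}\label{sep}
For each chain $\cX$ the set $\{z_X:X\in\cX\}$ is separated.
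\end{lemma}
\begin{proof}
We only need to compare shifted tails that fill the same gap. So it suffices to show that $(z_X)_k-(\Phi^jz_Y)_k\succ1$, for $X,Y\in\cX$ and $j$, $k$ with $X\ne Y$ or $j\ge1$.

Let $n$ be large, $m:=m_X(n)$, and $m':=m_Y(n)$. On $[b_n,b_{n+1}]$ the function $(z_X)_k$ lies between $\phi^m_k$ and $\phi^{m+1}_k$. In the periodic case $\exp_{jp}$ maps this interval into $[b_n,b_{n+2}]$. Hence in either case $(\Phi^jz_Y)_k$ lies between $(\Phi^j\phi^{m'})_k$ and $(\Phi^j\phi^{m'+2})_k$ on $[b_n,b_{n+1}]$. By (c) it is thus enough that $(m,m',j,k)$ is apart for all large $n$.

If $\Phi^j$ is decreasing, then it maps $\phi^{m'}$ and $\phi^{m'+2}$ into $B$, and we use \eqref{far}. Otherwise $\Phi^j\phi^{i}=\phi^{i-e}$ for large $i$, where $e=0$ if $j=0$, and $e=3j/c\ge3$ if $j\ge1$. If $X\ne Y$, then $|m-m'|\to\infty$. If $X=Y$, then $m'+2-e\le m-1$. In both cases the index intervals $[m,m+1]$ and $[m'-e,m'+2-e]$ are disjoint for large $n$. Now apply Lemma~\ref{seq}(i).
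\end{proof}

\begin{proof}[Proof of Proposition~\ref{constr}]
It remains to make the $z_X$ analytic. Let $\mathcal N$ be the set of $\eta\in\Cc^{<\infty}$ such that $\eta^{(j)}\prec h$ for all $j$ and all $h\in H^\times$. Some positive continuous germ is $\prec1/\exp_nx$ for all $n$. So for $z=z_X$, Whitney approximation in the form \cite[Corollary~1.8]{AD} gives an analytic germ $z^*$ with $z^*-z\in\mathcal N$.

All derivatives of $\ex^{z_{k+1}}$ are bounded by elements of $H$, and
\[z^*_{k+1}-z_{k+1}=\log\big(1+\epsilon_k(z^*_k-z_k)\ex^{-z_{k+1}}\big).\]
By induction $z^*_k-z_k\in\mathcal N$ for all $k$. Germs in $\mathcal N$ are $t$-regular for every $t\in H^{>\R}$. Hence replacing each $z_X$ by $z_X^*$ preserves everything proved above.
\end{proof}

\subsection*{Proofs of Theorem~\ref{A} and Corollary~\ref{B}}
Call nested gaps $G$, $G'$ {\bf equivalent} if $\overline G_k=\overline{G'}_l$ for some $k,l$. Choose from each equivalence class a gap that is periodic or aperiodic. Let $\cX$ be any chain. For each chosen gap take the germs $z_X$ with $X\in\cX$ from Proposition~\ref{constr}, and let $\cY$ be the set of all these germs.

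Shifted tails that come from inequivalent gaps fill different gaps. So $\cY$ is separated, and Theorem~\ref{crit} gives an o-minimal expansion of $\Rae$ that defines all germs in $\cY$. Let $G'$ be any nested gap, and let $G$ be the chosen gap in its class, say $G'_l=G_k\circ\exp_q$. Let the maps $\theta_i'$ refer to $G'$. Then
\[z\ \mapsto\ (\theta_0'\circ\cdots\circ\theta_{l-1}')(z_k\circ\exp_q)\]
is strictly monotone, and it sends the $z_X$ filling $G$ to definable analytic germs filling $G'$. This proves:

\begin{theorem}\label{chain}
For each chain $\cX$ there is an o-minimal expansion of $\Rae$ in which every nested gap of $H$ is filled by a set of definable analytic germs that is order-isomorphic to $\cX$ or to its reverse.
\end{theorem}

\noindent
It is classical, and goes back to Hausdorff~\cite{Hau}, that some chain is $\eta_1$: by diagonalization, any maximal chain of infinite and coinfinite sets is. This gives Theorem~\ref{A}.

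For Corollary~\ref{B} it remains by Lemma~\ref{three} to fill the level gaps. By \cite[Theorem~1.1, Corollary~1.2, Lemma~1.4]{CKP}, some o-minimal expansion of $\Rae$ defines an analytic germ $\alpha$ with $\alpha'>0$ and $\alpha\circ\exp=\alpha+1$. Then $\alpha$ fills the gap just below $H^{>\R}$, and its compositional inverse $\alpha^{\operatorname{inv}}$ fills the gap above $H$. From $\alpha'(\ex^x)=\ex^{-x}\alpha'(x)$ we get $\alpha'\preceq1$. Hence $\alpha\circ h-\alpha\to p$ for each $h\in H^{>\R}$ of level $p$. So $\alpha^{\operatorname{inv}}\circ(\alpha+p+\frac12)$ fills the gap between the levels $p$ and $p+1$. \qed

\medskip\noindent
We finish with an o-minimal strengthening of \cite[Theorem~7.1]{fgh}, which says that there are $2^{\mathfrak c}$ maximal Hardy fields, where $\mathfrak c=2^{\aleph_0}$. Incompatible o-minimal structures were first found by Rolin, Speissegger, and Wilkie~\cite{RSW}.

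\begin{cor}
There are $2^{\mathfrak c}$ o-minimal expansions of $\Rae$ such that no two of their Hardy fields lie in a common Hardy field.
\end{cor}
\begin{proof}
Example~\ref{ex} with $a_k=a+k$, for $0<a<1$, gives $\mathfrak c$ inequivalent aperiodic gaps. Take infinite $X,Y\subseteq\N$ such that $m_X-m_Y$ is unbounded above and below. Then for each of these gaps, $z_X-z_Y$ has arbitrarily large zeros and is not the zero germ. Choose one of $z_X$, $z_Y$ for each gap. Each of the $2^{\mathfrak c}$ resulting sets is separated, and Theorem~\ref{crit} applies.
\end{proof}

\end{document}
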